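\documentclass[11pt,reqno]{amsart}
\usepackage[left=1in,right=1in,top=1in,bottom=1.5in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\ff}{{\mathcal F}}
\newcommand{\h}{{\mathcal H}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{defn}[thm]{Definition}

\title{Incompatible intersection properties via cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frankl and Kupavskii showed that a family of subsets of $[n]$ which is both
$3$-wise intersecting and $2$-wise $38$-intersecting has at most $2^{n-2}$
members. Banerjee lowered $38$ to the optimal value $3$. We give a one-page
proof of this stronger statement by counting members in the cosets of a group
of order eight. The only outside tool is shifting.
\end{abstract}

\maketitle

\section{Introduction}

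We write $[n]:=\{1,\ldots,n\}$, and by a {\it family} we mean a subset of the
power set $2^{[n]}$.

\begin{defn}
A family is {\it $r$-wise $t$-intersecting} if any $r$ of its members, not
necessarily distinct, share at least $t$ elements. We omit $t$ when it
equals~$1$.
\end{defn}

A $2$-wise intersecting family contains at most one set from each complementary
pair, and so has at most $2^{n-1}$ members \cite{EKR}. This bound is attained
by a $3$-wise intersecting family, namely all sets containing $1$. For fixed
$t$ it is asymptotically attained by a $2$-wise $t$-intersecting family, namely
all sets of size at least $(n+t)/2$.

Frankl and Kupavskii \cite{FK} discovered that imposing both conditions, with
$t=38$, brings the bound down to $2^{n-2}$. (The journal version has $t=32$.)
They conjectured that $t=3$ is enough, and Banerjee \cite{Ban} confirmed this.
The purpose of this note is to give a simpler proof.

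\begin{thm}\label{main}
If $\ff\subset 2^{[n]}$ is $3$-wise intersecting and $2$-wise $3$-intersecting,
then
$$|\ff|\le 2^{n-2}.$$
\end{thm}

Every $2$-wise $38$-intersecting family is $2$-wise $3$-intersecting, so
Theorem~\ref{main} contains the main theorem of \cite{FK}.

\medskip
\textbf{Examples.} The sets that contain $1$ and have size at least $(n+3)/2$
satisfy both conditions, and there are $(1-o(1))2^{n-2}$ of them, cf.\
\cite{FK}. The Brace--Daykin family $\{F\subset[n]:|F\cap[4]|\ge 3\}$ of
\cite{BD} is $3$-wise intersecting and $2$-wise $2$-intersecting, and has
$\frac54\cdot 2^{n-2}$ members. Hence $t=2$ is not enough.
\medskip

The proof in \cite{FK} relies on the Brace--Daykin theorem, a random walk
estimate, a shadow inequality, a theorem on three cross-intersecting families
and a computer calculation. Banerjee obtains more than Theorem~\ref{main}: he
finds the exact maximum for each $n$, which we do not attempt. As we recall his
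argument (we did not have its full text at hand), it uses generating sets in
the manner of Ahlswede and Khachatrian \cite{AK}. Generators containing $n$ are
shortened or discarded, and when this cannot be done the family is shown to be
almost a star and is bounded separately.

The proof below needs no exchange of generators, no analysis of near-stars, no
other extremal theorem and no numerical estimate. We split $2^{[n]}$ into
$2^{n-3}$ classes of eight sets and show that they hold at most two members of
$\ff$ on average. Only one particular class can hold three members, and if it
does, then another class holds at most one.

The opening step, which looks in a shifted family for pairs and triples whose
intersection depends on the last element, is not new, and neither is
Observation~\ref{tight}; cf.\ \cite{Fra,AK,Ban}. Regarding $2^{[n]}$ as the
group $\mathbb F_2^n$ is also familiar in this area. Chang \cite{Ch} uses the
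fact that $3$-wise intersecting families are sum-free, and the number
$2^{n-2}+1$, which appears in our count, is the threshold in the structure
theorem of Davydov and Tombak \cite{DT} for sum-free sets. We use neither of
these works. Our contribution is the coset count in Section~\ref{secproof}.

\section{Preliminaries}

\begin{defn}
A family $\ff\subset 2^{[n]}$ is {\it shifted} if
$(F\setminus\{j\})\cup\{i\}\in\ff$ whenever $F\in\ff$, $1\le i<j\le n$,
$j\in F$ and $i\notin F$.
\end{defn}

For $i<j$, the $(i,j)$-shift of Erd\H os, Ko and Rado \cite{EKR} replaces $j$
by $i$ in each member that contains $j$ but not $i$, unless the resulting set
is already a member. It preserves the size of a family and, for all $r$ and
$t$, the property of being $r$-wise $t$-intersecting. Finitely many such shifts
make any family shifted (see \cite{Fra}). It is therefore enough to prove
Theorem~\ref{main} for shifted families.

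\begin{defn}
A set $T\subset[n]$ is a {\it blocker} of $\ff$ if $X\cap Y\cap T\ne\emptyset$
for all $X,Y\in\ff$.
\end{defn}

Under the hypotheses of Theorem~\ref{main}, every member of $\ff$ is a blocker,
and so is every set of size $n-2$.

\begin{obs}\label{tight}
Let $T$ be a blocker of a shifted family $\ff\subset 2^{[n]}$, and let
$X,Y\in\ff$ satisfy $X\cap Y\cap T\subset\{n\}$. Then $n$ lies in all three of
$X,Y,T$, and every $i<n$ lies in exactly two of them.
\end{obs}

\begin{proof}
Since $T$ is a blocker, $X\cap Y\cap T=\{n\}$. Suppose that some $i<n$ lies in
at most one of the three sets. Then $i\notin Y\cap T$, and by the symmetry
between $X$ and $Y$ we may assume $i\notin X$. The set
$X':=(X\setminus\{n\})\cup\{i\}$ belongs to $\ff$ and
$X'\cap Y\cap T=\emptyset$, a contradiction.
\end{proof}

We write $X+Y$ for the symmetric difference of $X$ and $Y$. This operation
makes $2^{[n]}$ an abelian group with zero $\emptyset$.

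\section{Proof of Theorem~\ref{main}}\label{secproof}

Let $\ff\subset 2^{[n]}$ be a shifted counterexample with $n$ as small as
possible. All members of $\ff$ have at least three elements, so
$|\ff|>2^{n-2}$ forces $n\ge4$.

The family $\{F\setminus\{n\}:F\in\ff\}\subset 2^{[n-1]}$ has more than
$2^{n-3}$ members, so by minimality it violates one of the two hypotheses.
Thus either there are $A,B,C\in\ff$ with $A\cap B\cap C=\{n\}$, or there are
$A,B\in\ff$ whose intersection is a three-element set $\{i,j,n\}$. In the
latter case put $C:=[n]\setminus\{i,j\}$. In both cases $A,B\in\ff$, the sets
$A,B,C$ are blockers, and $A\cap B\cap C=\{n\}$. By Observation~\ref{tight},
the complements
$$P:=[n]\setminus A,\qquad Q:=[n]\setminus B,\qquad R:=[n]\setminus C$$
are pairwise disjoint and have union $[n-1]$. We call them the {\it parts}.

Deleting $n$ from $A,B,C$ leaves $A':=Q\cup R$, $B':=P\cup R$ and
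$C':=P\cup Q$. These sets are non-empty, as $|A|,|B|,|C|\ge2$, and their sum is
$\emptyset$. Hence
$$\h:=\big\{\emptyset,\ \{n\},\ A',\ A,\ B',\ B,\ C',\ C\big\}$$
is a subgroup of order $8$, and it has $2^{n-3}$ cosets.

\begin{prop}\label{coset}\leavevmode
\begin{itemize}
\item[(i)] If distinct $X,Y\in\ff$ lie in one coset of $\h$, then either
$X+Y=\{n\}$, or $X\cap Y$ is one of $P\cup\{n\}$, $Q\cup\{n\}$, $R\cup\{n\}$.
\item[(ii)] If three distinct members of $\ff$ lie in one coset of $\h$, then
they are $A$, $B$ and $C$.
\end{itemize}
\end{prop}

We finish the proof of the theorem before verifying this. By (ii), $\h$ holds
at most three members of $\ff$, and every other coset holds at most two. Since
$|\ff|\ge 2\cdot2^{n-3}+1$, all these bounds are attained. So $C\in\ff$, and
every coset holds at least two members of $\ff$. Now $B\cap C=P\cup\{n\}$ gives
$|P|\ge2$, and likewise $|Q|,|R|\ge2$.

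List each part in increasing order, and let $E$ consist of the elements in even
positions of the three lists. Adding a member of $\h$ to $E$ exchanges even and
odd positions in either none or two of the lists. Therefore every set in the
coset $E+\h$
\begin{itemize}
\item[(a)] contains no two consecutive elements of a list, and
\item[(b)] contains at most two elements of $M:=\{\min P,\min Q,\min R\}$.
\end{itemize}
By (a), no set in this coset contains a whole part. So by (i), two members of
$\ff$ in this coset differ only in $n$. Let $X$ be the one that avoids $n$.

Replace each element of $X\setminus M$ by its predecessor in its list. These
predecessors are distinct, and by (a) they lie outside $X$. As $\ff$ is
shifted, the resulting set $X^*$ belongs to $\ff$. But $X\cap X^*=X\cap M$ has
at most two elements by (b). This contradicts the $2$-wise $3$-intersecting
property and proves the theorem.

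\begin{proof}[Proof of Proposition~\ref{coset}]
(i) Suppose that $X+Y\in\{A',A\}$. Since $X\cap Y$ is disjoint from $X+Y$, we
have $X\cap Y\subset P\cup\{n\}$, that is, $X\cap Y\cap A\subset\{n\}$. By
Observation~\ref{tight} with $T=A$, both $X$ and $Y$ contain $n$ and every
element outside $A$. Thus
\begin{equation}\label{pair}
X+Y\in\{A',A\}\quad\text{implies}\quad X\cap Y=P\cup\{n\}.
\end{equation}
We used only that $A$ is a blocker, so the same holds with $(B,Q)$ or $(C,R)$
in place of $(A,P)$. This proves (i).

(ii) Each of the three members has a sum other than $\{n\}$ with at least one
of the other two, so by (i) it contains $n$. The three pairwise sums are then
distinct non-empty members of $\h$ that avoid $n$. Hence we can name the
members $X,Y,Z$ so that $Y+Z=A'$, $X+Z=B'$ and $X+Y=C'$. By \eqref{pair} and
its two analogues,
$$Y\cap Z=P\cup\{n\},\qquad X\cap Z=Q\cup\{n\},\qquad X\cap Y=R\cup\{n\}.$$
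The last two equalities give $X\supset Q\cup R\cup\{n\}=A$. The first gives
$P\subset Y$, and then the third gives $X\cap P=\emptyset$. So $X=A$, and
symmetrically $Y=B$ and $Z=C$.
\end{proof}

\end{document}
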